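\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Kbar{\overline{K}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Dynamical Andr\'e-Oort: an elementary proof]{The Dynamical Andr\'e-Oort Theorem for Unicritical Polynomials: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghioca, Krieger, Nguyen and Ye that determines, for every $d\ge2$, the plane curves with infinitely many points $(a,b)$ for which $z^d+a$ and $z^d+b$ are both postcritically finite. Sylvester's determinant identity takes the place of Yuan's equidistribution theorem. The combinatorics of the Mandelbrot set is replaced by the observation that a certain sequence of Wronskians stays in a finite-dimensional vector space.
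\end{abstract}

\maketitle

\section{Introduction}

A problem of \emph{unlikely intersections} typically asks whether a variety with many special points must itself be special (see \cite{Zannier}). Two model results are Andr\'e's theorem on pairs of singular moduli lying on a plane curve \cite{Andre} and the theorem of Masser and Zannier on simultaneous torsion in a family of elliptic curves \cite{MZ}.

Baker and DeMarco \cite{BD11} carried these questions over to dynamics by finding all pairs of complex numbers that are simultaneously preperiodic under $z^d+c$ for infinitely many $c$. In \cite{BD13} they went on to propose a dynamical Andr\'e-Oort conjecture. Its special points are the \emph{postcritically finite} (PCF) maps, those whose critical orbits are all finite. Fix an integer $d\ge2$, and call $c\in\C$ a \emph{PCF parameter} if $z^d+c$ is PCF. The purpose of this article is to give an elementary proof of the following case of the conjecture.

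\begin{theorem}[Ghioca, Krieger, Nguyen and Ye \cite{GKNY}]\label{main}
An irreducible algebraic curve $C\subset\C^2$ has infinitely many points whose two coordinates are PCF parameters exactly when it is one of the following lines:
\begin{itemize}
\item[(1)] $\{c\}\times\A^1$, where $c$ is a PCF parameter;
\item[(2)] $\A^1\times\{c\}$, where $c$ is a PCF parameter;
\item[(3)] $\{y=\zeta x\}$, where $\zeta^{d-1}=1$.
\end{itemize}
\end{theorem}

Graphs of polynomials were treated first, in \cite{GKN}. The proof of the full statement in \cite{GKNY} combines Yuan's arithmetic equidistribution theorem \cite{Yuan} with the landing theory of external rays and a formula for the widths of wakes. For $d=2$, DeMarco and Mavraki \cite{DM} deduce it quickly from equidistribution and Luo's theorem \cite{Luo} that the boundary of the Mandelbrot set has no nontrivial local conformal symmetries. Luo's theorem in turn rests on Tan Lei's similarity theorem, the branch theorem, invariant laminations and Ritt theory. Much more general results are due to Favre and Gauthier \cite{FG} and to Ji and Xie \cite{JX}. Each of these works pairs arithmetic equidistribution with a substantial rigidity theorem. The proof below uses neither as an input; it needs only textbook facts about algebraic integers, compact Riemann surfaces and subharmonic functions.

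The substance of Theorem~\ref{main} is the case in which both coordinate functions $a,b$ on $C$ are nonconstant. We keep the two-step plan of \cite{BD11,GKNY}. Let $G$ be the Green's function of the generalized Mandelbrot set $\cM_d$. The first step is to show that $G(a)$ and $G(b)$ are proportional, and the second is to conclude that $b=\zeta a$.

For the first step we prove directly that PCF parameters equidistribute (Theorem~\ref{equi}). Integrality forces certain interpolation determinants to be nearly maximal on average for every limit measure, and Sylvester's identity shows that only one measure can have this property. For the second step, let $A_n$ and $B_n$ be the $n$-th iterates of the two critical values, viewed as functions on the curve. If $G(a)=G(b)$, then the $1$-forms
$$A_n^{d-2}\,(B_n\,\partial A_n-A_n\,\partial B_n)$$
have poles of bounded order, so they lie in a finite-dimensional space. They are bounded on a disc over the interior of $\cM_d$, and hence bounded in that space. Near a pole, however, they are unbounded unless $a^{d-1}=b^{d-1}$ (Proposition~\ref{key}). A Galois closure reduces proportional potentials to equal ones.

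Several ingredients are borrowed. For PCF parameters, Theorems~\ref{equi} and~\ref{potentials} are results of \cite{GKNY}, and we pass from the first to the second essentially as is done there. The use of discriminants to locate conjugate algebraic integers goes back to Fekete (see also \cite{Bilu}). General interpolation determinants are the subject of \cite{BBWN}, and slightly changing the degree is a device familiar from \cite{MOC}. The change of basis in Lemma~\ref{upper} follows Baker \cite{Baker}, and inequalities like the one in Proposition~\ref{limits} appear in \cite{OS}. Comparing iterates near a pole is an idea of \cite{BD11,BD13}, while Wronskians are a standard tool over function fields \cite{Mason}. We have not found the arguments for Propositions~\ref{unique} and~\ref{key} in the literature.

\section{Preliminaries}

This section gathers the few facts about the family $f_c(z)=z^d+c$ that we need. All are classical (see \cite{DH,BD11}), and we include their short proofs.

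\subsection{The critical orbit}
Put $P_0(c)=c$ and $P_{n+1}=P_n^d+c$, so that $P_n(c)=f_c^{n+1}(0)$. Then $P_n\in\Z[c]$ is monic of degree $d^n$, and
\begin{equation}\label{symmetry}
P_n(\zeta c)=\zeta P_n(c)\qquad\text{if }\zeta^{d-1}=1.
\end{equation}
The set $\cM_d$ consists of those $c\in\C$ for which the sequence $P_n(c)$ is bounded. If $|z|\ge\max\{2,|c|\}$, then $|f_c(z)|\ge(|z|-1)|z|$. Treating the cases $|c|\le2$ and $|c|>2$ separately, we find that
\begin{equation}\label{escape}
|P_n(c)|>2\quad\Longrightarrow\quad |P_{n+1}(c)|\ge\bigl(|P_n(c)|-1\bigr)\,|P_n(c)|.
\end{equation}
Thus $|P_n|\le2$ on $\cM_d$, and $P_n\to\infty$ locally uniformly off $\cM_d$. The compact sets
$$M_n:=\{c\in\C:|P_n(c)|\le3\}$$
decrease with $n$, and their intersection is $\cM_d$.

The PCF parameters are the roots of the monic polynomials $P_n-P_k$ with $n>k$. They are therefore algebraic integers, their conjugates are again PCF parameters, and they lie in $\cM_d$.

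\begin{lemma}\label{components}
Infinitely many components of the interior of $\cM_d$ contain a PCF parameter.
\end{lemma}

\begin{proof}
For a prime $p$, the polynomial $P_{p-1}$ has degree greater than $1$ and a simple zero at $0$, so it has a root $c_p\ne0$. The critical point $0$ has exact period $p$ under $f_{c_p}$. For $c$ near $c_p$, the map $f_c^p$ is a contraction of a small closed disc about $0$, so $f_c^{kp}(0)$ converges as $k\to\infty$. Hence $c_p$ is interior to $\cM_d$, and by Vitali's theorem $f_c^{kp}(0)$ converges throughout the component containing $c_p$. This sequence does not converge at $c=c_q$ for a prime $q\neq p$, so $c_q$ lies in another component.
\end{proof}

\subsection{The Green's function and the bifurcation measure}
Since $\log^+|f_c(z)|$ and $d\log^+|z|$ differ by at most $\log(1+|c|)$, the limit
$$G(c):=\lim_{n\to\infty}d^{-n}\log^+|P_n(c)|$$
exists, and the $n$-th term is within $d^{-n}\log(1+|c|)$ of it. So $G$ is continuous and subharmonic, vanishes on $\cM_d$, and is positive and harmonic elsewhere. For $|c|>4$, \eqref{escape} gives $|P_{k+1}|\ge3|P_k|\ge3|c|$, whence $|c/P_k^d|\le1/4$ and
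\begin{equation}\label{green}
\bigl|\,d^nG-\log|P_n|\,\bigr|=\Bigl|\sum_{k\ge n}d^{\,n-k-1}\log|1+c/P_k^d|\Bigr|\le1\qquad(|c|>4,\ n\ge0).
\end{equation}

Let $\psi$ be a meromorphic function of degree $m\ge1$ on a compact Riemann surface $X$ (always assumed connected), and let $X'=X\setminus\psi^{-1}(\infty)$. The normalized \emph{bifurcation measure} is
$$\mu_\psi:=\tfrac1m\,dd^c\,G(\psi)\quad\text{on }X',\qquad\text{where }dd^c\log|z|=\delta_0.$$
We regard it as a measure on $X$. Its support is $\psi^{-1}(\partial\cM_d)$. Indeed, $G(\psi)$ is harmonic off this set, while at each point of the set it attains its minimum without being locally constant.

We write $[S]$ for the uniform probability measure on a finite set $S$.

\begin{lemma}\label{model}
The sets $R_n=\{t\in X':P_n(\psi(t))=3\}$ satisfy $|R_n|\to\infty$ and $[R_n]\to\mu_\psi$ weakly.
\end{lemma}

\begin{proof}
The functions $d^{-n}\log|P_n(\psi)-3|$ tend to $G(\psi)$ at every point of $X'$, because $1\le|P_n-3|\le5$ on $\cM_d$ and $P_n\to\infty$ elsewhere. Each is an average of functions $\log|\psi-z|$ with $|z|\le3$, and these are bounded in $L^2_{\rm loc}(X')$. So the convergence holds in $L^1_{\rm loc}(X')$. Applying $dd^c$, we see that the zero divisor of $P_n(\psi)-3$, divided by its degree $md^n$, tends to $\mu_\psi$; all these measures live on the compact set $\psi^{-1}(M_0)$.

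Finally, $P_n'\in1+d\,\Z[c]$ cannot vanish at an algebraic integer, so $P_n-3$ has simple roots (this is Gleason's trick). Multiple points of the divisor therefore occur only at the finitely many ramification points of $\psi$, with multiplicity at most $m$, and they do not affect the limit.
\end{proof}

\section{Equidistribution of PCF parameters}

In this section we show that Galois orbits of PCF parameters on a curve have the same limit distribution as the sets $R_n$. We state the result first and prove it in Subsection~\ref{uniqueness}.

\subsection{Statement of the theorem}
Let $X$ be a smooth, projective, geometrically irreducible curve over a number field $K\subset\C$, and let $\psi\in K(X)$ have degree $m\ge1$. Call a sequence of finite $\Gal(\Kbar/K)$-invariant sets $S_n\subset X'(\Kbar)$ \emph{small} for $\psi$ if $|S_n|\to\infty$ and, for each $t\in S_n$, the number $\psi(t)$ is an algebraic integer whose conjugates over $\Q$ all lie in $M_n$. The condition on $\psi(t)$ holds whenever it is a PCF parameter. The sequence $(R_n)$ is small, and so is every subsequence of a small sequence.

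\begin{theorem}\label{equi}
If $(S_n)$ is small for $\psi$, then $[S_n]\to\mu_\psi$ weakly on $X(\C)$.
\end{theorem}

\subsection{Interpolation determinants}
The ring $K[X']$ of regular functions on $X'$ is a free $K[\psi]$-module of rank $m$. Choose a basis $\beta_1,\dots,\beta_m$. Each $\beta_j$ is integral over $\Q[\psi]$, so after multiplying it by a positive integer we may assume that $F_j(\psi,\beta_j)=0$ for some $F_j\in\Z[x,y]$ that is monic in $y$.

The functions $\psi^i\beta_j$ form a basis of $\C[X']$ over $\C$. For $N\ge2$, let $V_N$ be the span of the $mN$ functions with $0\le i<N$. For $T=(t_1,\dots,t_{mN})\in X'(\C)^{mN}$, put
$$\Delta_N(T):=\det\bigl(\psi(t_l)^i\beta_j(t_l)\bigr),$$
with rows indexed by $(i,j)$ and columns by $l$. Let $E:=\psi^{-1}(\cM_d)$, a compact subset of $X'(\C)$.

\begin{lemma}\label{upper}
There is a constant $\kappa>0$ such that $|\Delta_N|\le N^{\kappa N}$ on $E^{mN}$ for all $N\ge2$. Moreover, if $(S_n)$ is small, $n\ge N$ and $T\in S_n^{mN}$, then $\Delta_N(T)$ is an algebraic integer, and the same bound holds for all its conjugates over $\Q$.
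\end{lemma}

\begin{proof}
Integrality follows from the equations $F_j=0$. Every number to be bounded has the form $\det(x_l^i\,y_{jl})$ with $x_l\in M_N$ and $F_j(x_l,y_{jl})=0$. As $|x_l|\le3$, the $y_{jl}$ are bounded by a constant.

Write $i<N$ in base $d$ as $i=\sum_r i_rd^r$, and set $Q_i=\prod_rP_r^{i_r}$. This polynomial is monic of degree $i$, so replacing each $x_l^i$ by $Q_i(x_l)$ does not change the determinant. On $M_N$ we have $|Q_i|\le3^{d(1+\log_dN)}$. The new matrix has size $mN$ and entries bounded by $N^{O(1)}$, which gives the estimate.
\end{proof}

Call a probability measure $\nu$ on $E$ \emph{extremal} if, for some constant $\kappa'$,
\begin{equation}\label{extremal}
\int\log|\Delta_N|\,d\nu^{\otimes mN}\ge-\kappa'N\log N\qquad\text{for all }N\ge2.
\end{equation}

\begin{prop}\label{limits}
If $(S_n)$ is small and $[S_n]\to\nu$ weakly, then $\nu$ is extremal.
\end{prop}

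\begin{proof}
The compact sets $\psi^{-1}(M_n)$ decrease to $E$, so $\nu$ is carried by $E$. Fix $N$, and let $Y_n$ be the set of $T\in S_n^{mN}$ with $\Delta_N(T)\ne0$. These are the tuples whose evaluation functionals on $V_N$ are linearly independent.

The number of zeros of a nonzero element of $V_N$ is bounded by a constant $r$, because its number of poles is. Given fewer than $mN$ points, some nonzero $v\in V_N$ vanishes at all of them, and evaluation at any point where $v\ne0$ is independent of the evaluations at the given points. Choosing the entries of $T$ one at a time, we get $|Y_n|\ge(|S_n|-r)^{mN}$ for large $n$. Hence $[Y_n]\to\nu^{\otimes mN}$.

Since $Y_n$ is Galois invariant, $\Pi_n:=\prod_{T\in Y_n}\Delta_N(T)$ is a nonzero algebraic integer in $K$. Its norm has absolute value at least $1$, and for $n\ge N$ its conjugates are bounded by $N^{\kappa N|Y_n|}$. Therefore
$$\int\log|\Delta_N|\,d[Y_n]=\frac{\log|\Pi_n|}{|Y_n|}\ge-[K:\Q]\,\kappa N\log N.$$
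The function $\log|\Delta_N|$ is upper semicontinuous on the compact set $\psi^{-1}(M_0)^{mN}$, so this lower bound passes to the weak limit.
\end{proof}

\subsection{Uniqueness of the limit measure}\label{uniqueness}

\begin{prop}\label{unique}
There is at most one extremal measure.
\end{prop}

\begin{proof}
Let $\nu$ and $\nu'$ be extremal, and let $u\in\C[X']$. Choose an integer $e\geq1$ such that $uV_N\subset V_{N+e}$ for all $N$. For an integer $k\ge2$, put
$$N=k^2,\qquad N'=k^2+ek,\qquad s=mN,\qquad s'=mN',$$
so that $u^kV_N\subset V_{N'}$. For $T=(t_1,\dots,t_s)\in E^s$, let
$$\Omega(T):=\det\bigl((u^k\psi^i\beta_j)(t_l)\bigr)=\Delta_N(T)\prod_{l=1}^su(t_l)^k.$$
If $Z=(z_1,\dots,z_{s'})\in E^{s'}$ and $\Delta_{N'}(Z)\ne0$, we have Sylvester's identity
\begin{equation}\label{sylvester}
\Delta_{N'}(Z)\,\Omega(T)=\sum_I\Delta_{N'}(Z_{I\leftarrow T})\,\Omega(Z_I).
\end{equation}
Here $I$ runs over the $s$-element subsets of $\{1,\dots,s'\}$, the subtuple of $Z$ indexed by $I$ is $Z_I$, and $Z_{I\leftarrow T}$ is obtained from $Z$ by replacing $Z_I$ with $T$. To check \eqref{sylvester}, note that both sides are alternating multilinear forms in the $s$ functionals on $V_{N'}$ given by evaluation at $t_1,\dots,t_s$. The evaluations at the $z_i$ form a basis of the dual of $V_{N'}$, so it suffices to take $T=Z_J$. Then the term $I=J$ equals the left side, and every other term has a repeated column.

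Fix $\delta>0$ and let $\varphi=\log\max\{|u|,\delta\}$, a bounded function on $E$. As $I$ omits only $mek$ indices,
$$k\sum_{i\in I}\log|u(z_i)|\le k\sum_{i=1}^{s'}\varphi(z_i)+O(k^2).$$
The sum in \eqref{sylvester} has at most $2^{s'}$ terms, so Lemma~\ref{upper} yields
$$\log|\Delta_{N'}(Z)|+\log|\Delta_N(T)|+k\sum_{l=1}^s\log|u(t_l)|\le k\sum_{i=1}^{s'}\varphi(z_i)+O(k^2\log k),$$
with an implied constant independent of $k$, $T$ and $Z$. This is trivially true when $\Delta_{N'}(Z)=0$ as well. Integrate $T$ against $\nu^{\otimes s}$ and $Z$ against $\nu'^{\otimes s'}$. By \eqref{extremal},
$$ks\int\log|u|\,d\nu\le ks'\int\varphi\,d\nu'+O(k^2\log k).$$
Divide by $ks=mk^3$, let $k\to\infty$, and then let $\delta\to0$. We get $\int\log|u|\,d\nu\le\int\log|u|\,d\nu'$, and equality holds by symmetry.

Applied to $u-z$ for every $z\in\C$, this says that $u_*\nu$ and $u_*\nu'$ have the same logarithmic potential, so $u_*\nu=u_*\nu'$. In particular $\int|u|^2\,d\nu=\int|u|^2\,d\nu'$, and polarization gives $\int u\bar v\,d\nu=\int u\bar v\,d\nu'$ for all $u,v\in\C[X']$. Since $\C[X']$ separates the points of $E$, the Stone--Weierstrass theorem shows that $\nu=\nu'$.
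\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
By Proposition~\ref{limits}, every subsequential weak limit of $[S_n]$ is extremal. By Lemma~\ref{model} and the same proposition, so is $\mu_\psi$. Proposition~\ref{unique} and the compactness of $X(\C)$ finish the proof.
\end{proof}

\section{Potential functions}

In this section we pass from measures to their potentials, and then we expand the logarithmic derivative of $P_n$ near infinity. Identities between $G(a)$ and $G(b)$ are understood to hold away from the poles of $a$ and $b$.

\subsection{Two families over the same curve}
Let $X$ and $K$ be as in Theorem~\ref{equi}.

\begin{theorem}\label{potentials}
Let $a,b\in K(X)$ be nonconstant. If $a(t)$ and $b(t)$ are both PCF parameters for infinitely many $t\in X(\C)$, then
\begin{equation}\label{proportional}
\frac{G(a)}{\deg a}=\frac{G(b)}{\deg b}.
\end{equation}
\end{theorem}

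\begin{proof}
These points $t$ are algebraic and form a Galois invariant set. Let $S_n$ be a union of $n$ distinct Galois orbits in it. Then $(S_n)$ is small for both $a$ and $b$, so $\mu_a=\mu_b$ by Theorem~\ref{equi}. It follows that the difference $H$ of the two sides of \eqref{proportional} is harmonic away from the poles, and that $a^{-1}(\partial\cM_d)=b^{-1}(\partial\cM_d)$.

By Lemma~\ref{components}, there is a component $W$ of the interior of $\cM_d$ such that the nonempty open set $a^{-1}(W)$ contains no pole of $b$. Its boundary lies in $a^{-1}(\partial\cM_d)=b^{-1}(\partial\cM_d)$, where $G(b)=0$. By the maximum principle, $G(b)$ vanishes on $a^{-1}(W)$, as does $G(a)$. So the harmonic function $H$ vanishes on an open subset of its connected domain, and hence everywhere.
\end{proof}

\subsection{The logarithmic derivative near infinity}
For $|c|>4$, let $L(c):=2\,\partial G/\partial c$. This function is holomorphic because $G$ is harmonic there.

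\begin{lemma}\label{expansion}
For $|c|>4$ we have $|cL(c)|\le2$ and
$$\frac{P_n'(c)}{P_n(c)}=d^n\left(L(c)+\frac{cL(c)+\eps_n(c)}{P_n(c)^d}\right),$$
where the functions $\eps_n$ are bounded and tend to $0$ uniformly.
\end{lemma}

\begin{proof}
Put $L_n=P_n'/(d^nP_n)$. The harmonic functions $d^{-n}\log|P_n|$ converge uniformly to $G$ by \eqref{green}, so $L_n\to L$. Also, $cL_n$ is the average of $c/(c-z)$ over the roots $z$ of $P_n$. These roots satisfy $|z|\le2$, so $|cL_n|\le2$.

Differentiating $P_{n+1}=P_n^d+c$ gives
\begin{equation}\label{recursion}
P_{n+1}L_{n+1}=P_n^dL_n+d^{-n-1},
\end{equation}
that is, $L_n-L_{n+1}=(cL_n-d^{-n-1})/P_{n+1}$. Since $|P_{k+1}|\ge3|P_k|$, summing gives $|L_n-L|\le5/|P_{n+1}|$. By \eqref{recursion} again,
$$\eps_n=P_n^d(L_n-L)-cL=P_{n+1}(L_{n+1}-L)-d^{-n-1}.$$
Hence $|\eps_n|\le5|P_{n+1}/P_{n+2}|+d^{-n-1}$, and $|P_{n+1}/P_{n+2}|\le3^{-n-1}$ by \eqref{escape}.
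\end{proof}

\section{Proof of the main theorem}

It remains to solve \eqref{proportional}, which requires no further arithmetic. We begin with the case of equal potentials. The differential of a meromorphic function $u$ is written $\partial u$.

\begin{prop}\label{key}
Let $a$ and $b$ be nonconstant meromorphic functions on a compact Riemann surface $X$. If $G(a)=G(b)$, then $a^{d-1}=b^{d-1}$.
\end{prop}

\begin{proof}
Since $G$ is continuous on $\C$ and tends to infinity at $\infty$, the functions $a$ and $b$ have the same set of poles $\Sigma$. Put $A_n=P_n(a)$, $B_n=P_n(b)$ and $\rho_n=A_n/B_n$. The meromorphic $1$-forms
$$\theta_n:=A_n^{d-2}\,(B_n\,\partial A_n-A_n\,\partial B_n)=A_n^{d-1}B_n\left(\frac{\partial A_n}{A_n}-\frac{\partial B_n}{B_n}\right)$$
are holomorphic on $X\setminus\Sigma$.

Let $U\subset X\setminus\Sigma$ be the set where $|a|>4$ and $|b|>4$; it contains a punctured neighbourhood of each pole. On $U$, \eqref{green} gives $e^{-2}\le|\rho_n|\le e^2$, and differentiating $G(a)=G(b)$ gives
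$$\eta:=L(a)\,\partial a=L(b)\,\partial b.$$
So the leading terms cancel when we substitute Lemma~\ref{expansion} into $\theta_n$, and on $U$ we are left with
\begin{equation}\label{wronskian}
d^{-n}\rho_n\,\theta_n=(a-\rho_n^d\,b)\,\eta+\eps_n(a)\,\partial a-\rho_n^d\,\eps_n(b)\,\partial b.
\end{equation}
Here $a\eta=aL(a)\,\partial a$ and $b\eta=bL(b)\,\partial b$. Thus each $\theta_n$ is a combination of $\partial a$ and $\partial b$ whose coefficients are bounded functions on $U$. The orders of the poles of $\theta_n$ are therefore bounded independently of $n$, and the $\theta_n$ span a finite-dimensional space $\mathcal V$.

Now choose a coordinate disc in $X$ that $a$ maps into $\cM_d$, which is possible because $\cM_d$ has interior. On this disc $G(b)=G(a)=0$, so $|A_n|\le2$ and $|B_n|\le2$. By Cauchy's estimate, the $\theta_n$ are uniformly bounded on a smaller closed disc. The supremum over that disc is a norm on $\mathcal V$, so $d^{-n}\theta_n\to0$ in $\mathcal V$. As $\mathcal V$ is finite-dimensional, $d^{-n}\theta_n\to0$ at every point of $U$.

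The open subset of $U$ where $\eta\ne0$ is nonempty, because $G(a)$ is not constant near a pole. At each of its points, \eqref{wronskian} shows that $\rho_n^d\to a/b$. Then
$$\rho_{n+1}=\rho_n^d\cdot\frac{1+a/A_n^d}{1+b/B_n^d}$$
also tends to $a/b$. Hence $(a/b)^d=a/b$ on this open set, and so $a^{d-1}=b^{d-1}$ on $X$.
\end{proof}

\begin{theorem}\label{rigidity}
If two nonconstant meromorphic functions $a,b$ on a compact Riemann surface $X$ satisfy \eqref{proportional}, then $b=\zeta a$ for a constant $\zeta$ with $\zeta^{d-1}=1$.
\end{theorem}

\begin{proof}
Let $Y\to X$ be the branched cover corresponding to the Galois closure of $\C(X)/\C(b^{d-1})$, and view $a$ and $b$ as functions on $Y$. Let $\sigma$ be an element of the Galois group, acting on $Y$. Then $b\circ\sigma$ is $b$ times a $(d-1)$-st root of unity, so $G(b\circ\sigma)=G(b)$ by \eqref{symmetry}. Since $G(a)$ is a constant multiple of $G(b)$, also $G(a\circ\sigma)=G(a)$. Proposition~\ref{key}, applied to $a\circ\sigma$ and $a$, shows that $\sigma$ fixes $a^{d-1}$.

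Hence $a^{d-1}$ is a nonconstant rational function of $b^{d-1}$, and so $\deg a\ge\deg b$. By symmetry the degrees are equal. Now \eqref{proportional} reads $G(a)=G(b)$, and Proposition~\ref{key} gives $(b/a)^{d-1}=1$. As $X$ is connected, $b/a$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set of PCF parameters is infinite by Lemma~\ref{components}, and by \eqref{symmetry} it is stable under multiplication by $(d-1)$-st roots of unity. So each of the lines (1), (2) and (3) contains infinitely many pairs of PCF parameters.

Conversely, suppose that $C$ contains infinitely many such pairs. If one coordinate is constant on $C$, then $C$ is a line of type (1) or (2). Assume that neither is constant. Since $C$ is the Zariski closure of a set of algebraic points, it is defined over a number field $K$. Let $X$ be its smooth projective model over $K$, and let $a,b\in K(X)$ be the two coordinates. Theorem~\ref{potentials} gives \eqref{proportional}, and Theorem~\ref{rigidity} gives $b=\zeta a$ with $\zeta^{d-1}=1$. Thus $C$ is a line of type (3).
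\end{proof}

\end{document}
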